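# A Parameterized Approximation Dichotomy for Linear Equations over Finite Rings and for Maltsev Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

In Min-2-Lin($R$) we are given linear equations over a ring $R$, each in at most two variables, and we seek an assignment that violates at most $k$ of them. Dabrowski, Jonsson, Ordyniak, Osipov and Wahlström [arXiv 2024] asked which finite commutative rings admit a constant-factor FPT-approximation. They gave an algorithm for *Bergen* rings and proved hardness for *non-Helly* rings.

We complete this classification for all finite rings, commutative or not. Call $R$ *conjunctive* if the Boolean AND function extends to a map $f:R^2\to R$ with $f(ra,rb)=rf(a,b)$. For conjunctive rings we give a deterministic constant-factor approximation that runs in $2^{O(k)}n^{O(1)}$ time. For all other rings, approximation within any constant is W[1]-hard. More generally, we obtain a dichotomy for MinCSP over all finite constraint languages with a Maltsev polymorphism. The algorithm shrinks the variable domains by two local searches whose moves are minimum cuts. We also construct Helly rings, and even lineal rings, that are not conjunctive. This answers three questions of Dabrowski et al. in the negative.

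## 1 Introduction

We first review earlier work on rings and on constraint satisfaction. We then state the results and explain the ideas behind their proofs.

**Ring background.** For a finite ring $R$, the problem Min-$r$-Lin($R$) asks for an assignment that violates as few equations as possible in a linear system with at most $r$ variables per equation. The parameter is the number $k$ of violated equations. Min-2-Lin($R$) is in FPT over fields and W[1]-hard over direct sums of two non-trivial commutative rings [2].

Dabrowski et al. [1] began a classification of constant-factor FPT-approximability. They ruled it out for $r\ge 3$, so the case of interest is $r=2$. Here they studied the following classes of finite commutative rings, which we recall in Section 3:

$$\text{field}\subsetneq\text{chain}\subsetneq\text{Bergen}\subseteq\text{lineal}\subsetneq\text{Helly}.$$

Their main theorem is a constant-factor FPT-approximation for Bergen rings. It is based on shadow removal, succeeds with probability $2^{-O(k^2)}$, and can be derandomized. They also treated direct sums and one local ring that is not Bergen, and they proved hardness for non-Helly rings. They asked three questions.

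1. Are the approximable rings exactly the Helly rings?
2. Are all Z-hole-free rings (a geometrically defined class of Helly rings) approximable?
3. Is every lineal ring Bergen?

Later work concentrated on $\mathbb Z_m$. If $m$ has $\omega(m)$ distinct prime factors, the approximation factor was lowered to $2\omega(m)$ [3] and then to $\omega(m)$, which is optimal under the Exponential-Time Hypothesis [4]. To our knowledge, the classification of general rings has remained open.

**CSP background.** Min-2-Lin($R$) is a special case of MinCSP($\Gamma$), where the constraints come from a finite language $\Gamma$. For Boolean languages, both FPT-approximability [5] and fixed-parameter tractability [6] are classified. Over larger domains, permutation constraints are known to be in FPT [7]. Linear equations, permutation constraints and cosets of subgroups all have a *Maltsev polymorphism*, which makes satisfiability decidable in polynomial time [8]. Dabrowski et al. [1] explain that their Helly condition arose as a necessary condition for a second kind of polymorphism, a *majority* operation. We show that majority operations mark the exact boundary.

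**Summary of results.** A function $f:R^2\to R$ is *homogeneous* if $f(ra,rb)=rf(a,b)$ for all $r,a,b\in R$. Such functions need not be additive, and they have been studied in the theory of near-rings [10]. We call $R$ *conjunctive* if it has a homogeneous function with

$$f(1,0)=f(0,1)=0,\qquad f(1,1)=1,$$

and we call such an $f$ a *conjunction*. This property can be tested by solving one linear system over $R$ in $|R|^2$ unknowns.

> **Theorem 1.** Let $R$ be a finite ring, not necessarily commutative.
>
> 1. If $R$ is conjunctive, then Min-2-Lin($R$) has a deterministic constant-factor approximation algorithm that runs in $2^{O(k)}n^{O(1)}$ time.
> 2. Otherwise, Min-2-Lin($R$) is W[1]-hard to approximate within every constant.
>
> **Theorem 2.** Let $\Gamma$ be a finite constraint language over a finite domain, and suppose that $\Gamma$ has a Maltsev polymorphism.
>
> 1. If the core of $\Gamma$ has a majority polymorphism, then MinCSP($\Gamma$) has a deterministic constant-factor approximation algorithm that runs in $2^{O(k)}n^{O(1)}$ time.
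> 2. Otherwise, MinCSP($\Gamma$) is W[1]-hard to approximate within every constant.

Here $n$ is the input size, and the constants depend on $R$ or $\Gamma$. Among finite commutative rings we have

$$\text{Bergen}\subsetneq\text{conjunctive}\subsetneq\text{Helly},$$

and both inclusions are strict even for local rings. Thus Theorem 1 extends both the algorithm of [1] and its hardness result for non-Helly rings. We give a Z-hole-free ring and a lineal ring that are not conjunctive. Hence the answers to Questions 1 and 2 are negative unless FPT = W[1], and the answer to Question 3 is negative unconditionally.

**FPT approximation algorithm.** As in [1], we shrink the domains in rounds and lose a constant factor in each round. Our rounds, however, need no matching partition, iterative compression or shadow removal.

The majority operation lets us assume that every domain of maximum size is subdirectly irreducible. A constraint on such a domain is then a bijection, or confines the variable to a proper subalgebra, or depends only on a proper quotient. A first local search turns the bijections into equalities. A second one chooses a proper subalgebra for each variable. We then replace the variable by two smaller ones, one ranging over the subalgebra and one over the quotient. Local optimality ensures that every assignment of cost at most $k$ pays only $O(k)$ for these choices.

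The first search uses the switching operation of gain graphs [11]. The second uses the expansion moves of Boykov, Veksler and Zabih [12]. To find a switch, we adapt the random signs and hashing used in sketching algorithms [13, 14]. This reduces a sparsest-cut question to ordinary minimum cuts, in the spirit of [15]. Parameterized local search for CSPs is also studied in [16].

**Lower bounds.** Homogeneity is itself a system of two-variable equations. If $R$ is not conjunctive, this system defines a three-variable equation over a non-trivial quotient of the additive group of $R$, and such equations are hard by [1]. This is a version of the indicator construction of Jeavons, Cohen and Gyssens [18]. For general Maltsev languages, the group comes from known results in universal algebra, as in the work of Dalmau and Krokhin on robust satisfiability [24].

**Roadmap.** Section 2 fixes notation, and Section 3 establishes the basic properties of conjunctive rings. The algorithm is in Section 4, and the lower bounds are in Section 5. Section 6 contains the separating examples, and Section 7 lists open problems.

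## 2 Preliminaries

### 2.1 Constraints and Approximation

Rings are finite and have an identity $1\neq0$. Equations have the form $ax+by=c$, with coefficients on the left.

An instance $S$ is a multiset of constraints. The *cost* of an assignment is the number of constraints it violates, and $\operatorname{mincost}(S)$ is the least possible cost. Given $(S,k)$, a *factor-$\gamma$ approximation algorithm* either returns an assignment of cost at most $\gamma k$ or correctly reports that $\operatorname{mincost}(S)>k$. A problem is *W[1]-hard to approximate within $\gamma$* if it is W[1]-hard to distinguish $\operatorname{mincost}(S)\le k$ from $\operatorname{mincost}(S)>\gamma k$.

A *crisp* constraint is one that must not be violated. In both settings it can be simulated by $\lfloor\gamma k\rfloor+1$ ordinary copies.

### 2.2 Polymorphisms and Algebras

A relation is *invariant* under an operation if it is closed under coordinatewise application of that operation. A *polymorphism* of $\Gamma$ is an operation under which all relations of $\Gamma$ are invariant. *Maltsev* and *majority* operations are defined by the identities

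$$\operatorname{mal}(a,b,b)=\operatorname{mal}(b,b,a)=a,\qquad \operatorname{maj}(a,a,b)=\operatorname{maj}(a,b,a)=\operatorname{maj}(b,a,a)=a.$$

Choose a unary polymorphism $\rho$ of $\Gamma$ with smallest image. After passing to a power we have $\rho\circ\rho=\rho$. The restriction of $\Gamma$ to the image of $\rho$ is its *core*, and all unary polymorphisms of the core are automorphisms. Composing an assignment with $\rho$ does not increase its cost, so passing to the core preserves $\operatorname{mincost}$. If $\operatorname{mal}$ is a Maltsev polymorphism of $\Gamma$, then $\rho\circ\operatorname{mal}$ restricts to one of the core.

Until the end of Section 4, an *algebra* is a finite nonempty set with a Maltsev operation and a majority operation, and *invariant* means invariant under both. A *subalgebra* is a nonempty invariant subset. In particular, singletons are subalgebras. A *congruence* is an invariant equivalence relation, and it is *non-trivial* if it differs from equality. Subalgebras and quotients by congruences are again algebras.

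An algebra with at least two elements is *subdirectly irreducible* if it has a unique minimal non-trivial congruence. This congruence is called the *monolith*, and it is contained in every non-trivial congruence.

**Lemma 3** (Baker and Pixley [17]). *Let $Q\subseteq A_1\times\dots\times A_r$ be invariant, where $r\ge2$. A tuple belongs to $Q$ if and only if each pair of its coordinates belongs to the corresponding projection of $Q$.*

*Proof.* Let $a$ satisfy the condition on pairs. We show by induction on $|J|\geq 2$ that some tuple of $Q$ agrees with $a$ on the index set $J$. For $|J|\ge3$, choose three indices in $J$. For each of them, take a tuple of $Q$ that agrees with $a$ on the rest of $J$. Now apply $\operatorname{maj}$ to these three tuples. ∎

A *$q$-instance* gives every variable $x$ an algebra $A_x$ with $|A_x|\le q$. Each of its constraints is a possibly empty invariant relation $Q\subseteq A_x\times A_y$ on two distinct variables.

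## 3 Homogeneous Functions on Rings

We first connect conjunctions with polymorphisms.

**Proposition 4.** *If $R$ is conjunctive, then the language of two-variable equations over $R$ has a Maltsev polymorphism and a majority polymorphism.*

*Proof.* The operation $a-b+c$ is a Maltsev polymorphism. Let $f$ be a conjunction. Homogeneity gives $f(a,0)=f(0,a)=0$ and $f(a,a)=a$, so

$$\operatorname{maj}(a,b,c)=c+f(a-c,\,b-c)$$

is a majority operation. It commutes with every map $x\mapsto rx+s$, because

$$\operatorname{maj}(ra+s,rb+s,rc+s)=rc+s+f\big(r(a-c),r(b-c)\big)=r\operatorname{maj}(a,b,c)+s.$$

Every two-variable equation has the form $g(x)=h(y)$ for two such maps, so its solution set is invariant. ∎

We next recall the classes of commutative rings used in [1]. Write $\operatorname{Ann}(r)=\{a: ra=0\}$. A ring is *lineal* if these ideals form a chain. It is *Helly* if any three pairwise intersecting cosets of such ideals have a common element.

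A *matching partition* of an ideal is an equivalence relation $\equiv$ on it such that $\{0\}$ is a class and, for every $r\in R$,

- $a\equiv b$ implies $ra\equiv rb$, and
- $a\not\equiv b$ implies $ra\not\equiv rb$ or $ra=rb=0$.

A ring is *Bergen* if it has ideals $R=I_0\supset\dots\supset I_\ell=\{0\}$ such that each $I_i$ with $i<\ell$ has a matching partition into cosets of ideals, in which equivalent elements differ by an element of $I_{i+1}$.

**Proposition 5.** *Every Bergen ring is conjunctive, and every commutative conjunctive ring is Helly.*

*Proof.* Let $\equiv$ be a matching partition of $I_0=R$. Put $f(a,b)=a$ if $a\equiv b$, and $f(a,b)=0$ otherwise. The two listed conditions make $f$ homogeneous. Since $1\not\equiv0$, it is a conjunction.

For the second claim, let $C_i$ be a coset of $\operatorname{Ann}(r_i)$ for $i=1,2,3$. Suppose that $a_i$ lies in the two cosets other than $C_i$, and put $a=\operatorname{maj}(a_1,a_2,a_3)$ with the operation from Proposition 4. Since $r_1a_2=r_1a_3$, we have $r_1a=\operatorname{maj}(r_1a_1,r_1a_2,r_1a_3)=r_1a_2$. Hence $a\in C_1$, and by symmetry $a\in C_2\cap C_3$. ∎

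## 4 Approximation Algorithm for Maltsev Constraints with a Majority

Our goal in this section is the following theorem.

**Theorem 6.** *For every fixed $q$, there is a deterministic approximation algorithm for $q$-instances that runs in $2^{O(k)}n^{O(1)}$ time and has factor*

$$\gamma_q=\prod_{j=2}^{q}18\,(1+8\cdot j!)\,(1+2^{j+1}).$$

Section 4.1 derives the theorem from three reductions, and the later subsections construct them.

### 4.1 Technical Overview

A *$c$-reduction* maps a pair $(S,k)$ to an instance $S'$ with two properties:

- **(R1)** If $\operatorname{mincost}(S)\le k$, then $\operatorname{mincost}(S')\le ck$.
- **(R2)** Any assignment to $S'$ can be converted in polynomial time into an assignment to $S$ of no greater cost.

Fix $q\ge2$. A variable $x$ of a $q$-instance is *large* if $|A_x|=q$. The instance is *irreducible* if the algebra of every large variable $x$ is subdirectly irreducible, and we then write $\mu_x$ for its monolith.

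A constraint is *bijective* if it is the graph of a bijection between the algebras of two large variables. By invariance, this bijection is an isomorphism. An irreducible instance is *aligned* if every bijective constraint is an equality between two variables with the same algebra.

**Lemma 7.** *There is a polynomial-time $6$-reduction from $q$-instances to irreducible $q$-instances.*

**Lemma 8.** *There is a $(1+8\cdot q!)$-reduction from irreducible $q$-instances to aligned $q$-instances that runs in $2^{O(k)}n^{O(1)}$ time.*

**Lemma 9.** *There is a polynomial-time $3(1+2^{q+1})$-reduction from aligned $q$-instances to $(q-1)$-instances.*

All three reductions are deterministic and increase the instance size by at most a constant factor.

*Proof of Theorem 6.* Apply Lemmas 7–9 for the domain sizes $q,q-1,\dots,2$. After each $c$-reduction, multiply the parameter by $c$. The result is a $1$-instance, which has exactly one assignment. If $\operatorname{mincost}(S)\le k$, then this assignment costs at most $\gamma_qk$ by (R1). So we reject if it costs more. Otherwise we convert it into an assignment to $S$ by (R2). The parameter stays $O(k)$ throughout, which gives the running time. ∎

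*Proof of Theorems 1(1) and 2(1).* By Proposition 4, or by passing to the core, we may assume that the domain $D$ is an algebra and that all constraints are invariant. Let $r$ bound their arity. View each constraint as a relation on its distinct variables; this relation is still invariant. If it is unary, add a dummy variable with a one-element algebra. Lemma 3 now replaces each constraint by an equivalent set of at most $r^2$ binary constraints. This is an $r^2$-reduction to $|D|$-instances, so Theorem 6 applies. ∎

### 4.2 Making the Domains Irreducible

*Proof of Lemma 7.* Let $x$ be a large variable whose algebra is not subdirectly irreducible. Then $A_x$ has distinct minimal non-trivial congruences $\theta_1$ and $\theta_2$. Their intersection is equality, so $a\mapsto(a/\theta_1,a/\theta_2)$ is an injective homomorphism. Denote its image by $E_x$.

Replace every such $x$ by two variables over $A_x/\theta_1$ and $A_x/\theta_2$. Neither of them is large. For each constraint containing $x$, add one copy of the constraint $E_x$ on these two variables. Under the embeddings, each original constraint becomes an invariant relation of arity at most four. Replace it by its at most six binary projections.

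An assignment to $S$ induces an assignment that satisfies all copies of every $E_x$ and all projections of satisfied constraints. This proves (R1).

Conversely, take an assignment to $S'$. Give a replaced variable $x$ the preimage of its pair of values if that pair lies in $E_x$, and an arbitrary value otherwise. Suppose an original constraint $e$ is violated. By Lemma 3, the assignment to $S'$ violates a projection of $e$ or a copy of some $E_x$ that was added for $e$. This proves (R2). ∎

The next lemma explains why irreducibility is useful. Let $Q\subseteq A_x\times A_y$ be a constraint of an irreducible instance, with $x$ large. We say that $Q$ is *narrow at $x$* if its projection to $A_x$ is a proper subset. We say that $Q$ is *blind at $x$* if $(a,b)\in Q$ and $(a,a')\in\mu_x$ imply $(a',b)\in Q$.

**Lemma 10.** *In an irreducible instance, a constraint that is not bijective is narrow or blind at each of its large variables.*

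*Proof.* Suppose that $Q\subseteq A_x\times A_y$ is not narrow at the large variable $x$. Call $a$ and $b$ *partners* if $(a,b)\in Q$. If $(a,b),(a',b),(a',b')\in Q$, then applying $\operatorname{mal}$ gives $(a,b')\in Q$. So two elements of $A_x$ with a common partner have the same partners. Having a common partner is therefore an equivalence relation $\theta$ on $A_x$. It is invariant because $Q$ is.

If $\theta$ is non-trivial, then $\mu_x\subseteq\theta$, and $Q$ is blind at $x$. Otherwise the $q$ elements of $A_x$ have pairwise disjoint nonempty sets of partners. Since $|A_y|\le q$, the constraint is then bijective. ∎

### 4.3 Finding Sparse Cuts

Consider a loopless multigraph whose edges are coloured blue and red. For a vertex set $C$, let $b(C)$ and $r(C)$ count the blue and the red edges with exactly one end in $C$.

**Lemma 11.** *Given such a graph of size $n$ and integers $\lambda\ge1$ and $k\geq0$, a deterministic algorithm does one of the following in $2^{O(\lambda k)}n^{O(1)}$ time:*

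1. *it returns a set $C$ with $r(C)>\lambda\, b(C)$, or*
2. *it correctly reports that $r(C)\le8\lambda\, b(C)$ for every set $C$ with $b(C)\le k$.*

*Proof.* Let $F$ be the set of red edges. Orient each $e\in F$ arbitrarily, say from $u_e$ to $v_e$, and put $w_e(C)=[u_e\in C]-[v_e\in C]$. For a sign vector $s\in\{\pm1\}^F$, define

$$\Phi_s(C)=\sum_{e\in F}s_ew_e(C).$$

Clearly $\Phi_s(C)\le r(C)$. Moreover, $\Phi_s(C)=\sum_{v\in C}d(v)$ for suitable integers $d(v)$.

One minimum cut computation maximizes $\Phi_s(C)-\lambda b(C)$. Give the blue edges capacity $\lambda$ and discard the red edges. Join $v$ to a source if $d(v)>0$ and to a sink if $d(v)<0$, in both cases with capacity $|d(v)|$. The cut with $C$ on the source side then has capacity

$$\sum_v\max(d(v),0)-\Phi_s(C)+\lambda b(C).$$

We run this computation for every $s$ in a list of sign vectors. If some maximum is positive, we return the maximizer. Otherwise we report outcome 2.

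To build the list, consider each power of two $t\le\max(1,8\lambda k)$. Take 4-wise independent random pairs $(h_e,\xi_e)$, for $e\in F$, each uniform on $\{1,\dots,t\}\times\{\pm1\}$. Random polynomials of degree at most three over a field of characteristic two give such a family on a sample space of size $O((|F|+t)^4)$. For every sample point and every $\eta\in\{\pm1\}^t$, add the vector with entries $s_e=\eta_{h_e}\xi_e$. The list has the required size.

Suppose that some $C$ has $b(C)\le k$ and $N:=r(C)>8\lambda b(C)$. We show that the algorithm then returns a set. Let $t$ be the least of $1,2,4,\dots$ that exceeds $4\lambda b(C)$. Then $t\le\max(1,8\lambda b(C))\le N$. For $1\le j\le t$, put

$$X_j=\sum_{e:\,h_e=j}\xi_ew_e(C).$$

This is a sum of $N$ symmetric, 4-wise independent variables with values in $\{0,\pm1\}$, each of which is nonzero with probability $1/t$. With $\nu=N/t\ge1$ we obtain

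$$\mathbb E[X_j^2]=\nu,\qquad \mathbb E[X_j^4]\le\nu+3\nu^2\le4\nu^2.$$

By Cauchy–Schwarz, $\Pr[X_j\ne0]\ge\mathbb E[X_j^2]^2/\mathbb E[X_j^4]\ge1/4$. The $X_j$ are integers, so some sample point has $\sum_j|X_j|\ge t/4$. At this point, choose $\eta$ with $\eta_jX_j=|X_j|$ for all $j$. The corresponding vector $s$ satisfies $\Phi_s(C)\ge t/4>\lambda b(C)$. ∎

### 4.4 Aligning the Bijective Constraints

*Proof of Lemma 8.* Let $H$ be the multigraph whose vertices are the large variables and whose edges are the bijective constraints. The algebras in one component of $H$ are isomorphic, so after renaming values we may assume that they all equal one algebra $A$. Each edge of the component then has the form $y=\sigma(x)$ for an automorphism $\sigma$ of $A$. Colour the edge blue if $\sigma$ is the identity, and red otherwise. Set $\lambda=q!$.

*Local search.* Let $C$ be a subset of a component, and let $\tau$ be an automorphism of its algebra. To *switch $C$ by $\tau$*, rename each value $a$ of each variable in $C$ to $\tau(a)$, in all constraints. This gives an isomorphic instance.

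An edge inside $C$ changes from $\sigma$ to $\tau\sigma\tau^{-1}$ and keeps its colour. An edge with exactly one end in $C$ changes to $\sigma\tau^{-1}$ or $\tau\sigma$, so it is blue afterwards for exactly one choice of $\tau$. There are at most $\lambda$ automorphisms. Hence some $\tau$ turns at least $r(C)/\lambda$ red edges blue, while at most $b(C)$ blue edges turn red.

Apply Lemma 11 to each component. Whenever it returns a set, perform a switch that increases the number of blue edges, and repeat. After at most $|S|$ switches, every subset $C$ of a component satisfies

$$b(C)\le k\ \Longrightarrow\ r(C)\le8\lambda\,b(C).\tag{1}$$

*The new instance.* Replace every remaining red edge $y=\sigma(x)$ by the constraint

$$\{(a,a):\sigma(a)=a\}.$$

This relation is invariant and not bijective, so the new instance is aligned. Each new constraint implies the one it replaces, which gives (R2).

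For (R1), let $\alpha$ be an assignment of cost at most $k$ to the switched instance. Partition each component of $H$ into classes according to the value of $\alpha$. Every blue edge between two classes is violated. Hence $b(C)\le k$ for each class $C$, and $\sum_Cb(C)\le2k$. By (1), the number of red edges between different classes is

$$\tfrac12\sum_Cr(C)\le8\lambda k.$$

If $\alpha$ satisfies a red edge inside a class, then it also satisfies the replacement. Thus the new cost of $\alpha$ is at most $(1+8\lambda)k$. ∎

### 4.5 Shrinking the Domains

*Proof of Lemma 9.* Let $S$ be aligned. In this proof, an *equality* means a bijective constraint.

Form a multigraph $H$ on the large variables with one edge for every equality. Whenever a constraint $e$ is narrow at a large variable $x$, attach a new leaf to $x$ by an edge. We call this leaf a *terminal* and say that the edge belongs to $e$.

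We give each vertex $v$ of $H$ a label $L(v)$, which is a proper subalgebra of the algebra of its component. The label of the terminal for $e$ and $x$ is fixed. It is the projection of $e$ to $A_x$, or any singleton if that projection is empty. The labels of the variables are initially arbitrary. An edge is *split* if its ends have different labels.

*Local search.* An *expansion* picks a component, a label $B$ and a set $C$ of variables in that component, and gives all of $C$ the label $B$. For a fixed component and label, a set $C$ that minimizes the resulting number of split edges can be found by a minimum cut computation [12]. Indeed, the contribution of an edge $xy$ is a submodular function of the two indicators $[x\in C]$ and $[y\in C]$, because

$$[L(x)\ne L(y)]\le[L(x)\ne B]+[B\ne L(y)].$$

We perform expansions as long as they decrease the number of split edges. Each component has fewer than $2^q$ possible labels, so this takes polynomial time. From now on, $L$ denotes the final labelling.

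**Claim.** *Let $\alpha$ be an assignment of cost at most $k$, and let $U$ be the set of large variables $x$ with $\alpha(x)\notin L(x)$. At most $2^{q+1}k$ split edges have an end in $U$.*

*Proof of claim.* Partition $U$ into classes according to the component and the value of $\alpha$. For a class $C$, let $k_C$ count the edges that have an end in $C$ and belong to a violated constraint. Every constraint has two variables, so $\sum_Ck_C\le2k$.

Fix a class $C$ with value $a$, and consider expanding an arbitrary label $B$ over $C$. An edge $xy$ that becomes split has exactly one end $x$ in $C$, and it satisfies $a\notin L(x)=L(y)$. There are two cases.

- If $y$ is a variable, then $\alpha(y)\ne a$, since otherwise $y\in C$. So the equality is violated.
- If $y$ is a terminal, then $a$ lies outside the projection of its constraint. So that constraint is violated.

Thus at most $k_C$ edges become split. By local optimality, at most $k_C$ edges cease to be split.

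Every split edge with an end in $C$ ceases to be split for some choice of $B$, namely the label of its other end. Hence there are at most $2^qk_C$ such edges. Summing over the classes proves the claim. ◇

*The new instance.* Replace each large variable $x$ by a variable $x^\circ$ over $L(x)$ and a variable $\bar x$ over $A_x/\mu_x$. Both algebras have fewer than $q$ elements.

Replace an equality $x=y$ by the two constraints $\bar x=\bar y$ and $x^\circ=y^\circ$. The latter is the relation $\{(a,a):a\in L(x)\cap L(y)\}$. In every other constraint $e$, treat each large variable $x$ as follows.

- If $e$ is narrow at $x$, use $x^\circ$ in place of $x$, and discard the tuples whose $x$-entry is outside $L(x)$. Also add a *link* constraint $x^\circ/\mu_x=\bar x$.
- Otherwise $e$ is blind at $x$ by Lemma 10. Use $\bar x$ in place of $x$, and replace each $x$-entry by its $\mu_x$-class.

All these relations are invariant, so the result $S'$ is a $(q-1)$-instance. Each constraint of $S$ gives rise to its own group of at most three constraints in $S'$.

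*Proof of (R1).* Let $\alpha$ and $U$ be as in the claim. Fix an element $d(B)$ of each label $B$. Keep the values of the variables that are not large, and set

$$\bar x=\alpha(x)/\mu_x,\qquad x^\circ=\begin{cases}\alpha(x)&\text{if }x\notin U,\\ d(L(x))&\text{if }x\in U.\end{cases}$$

Call a constraint of $S$ *good* if $\alpha$ satisfies it and none of its edges is a split edge with an end in $U$. By the claim, at most $(1+2^{q+1})k$ constraints are not good. It suffices to show that the group of every good constraint is satisfied.

For a good equality $x=y$, clearly $\bar x=\bar y$. If $L(x)=L(y)$, then the same rule defines $x^\circ$ and $y^\circ$, so they agree. If $L(x)\ne L(y)$, then $x,y\notin U$, and $x^\circ=\alpha(x)=\alpha(y)=y^\circ$.

Now let $e$ be any other good constraint, and suppose that it is narrow at $x$. The label of the corresponding terminal contains $\alpha(x)$. If $x$ were in $U$, the edge to this terminal would be split. Hence $x\notin U$ and $x^\circ=\alpha(x)$. It follows that the modified constraint and its links are satisfied.

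*Proof of (R2).* For each algebra of a large variable, fix a representative of each class of the monolith. Given an assignment to $S'$, keep the values of the variables that are not large, and put

$$\alpha(x)=\begin{cases}x^\circ&\text{if }x^\circ/\mu_x=\bar x,\\ \text{the representative of }\bar x&\text{otherwise.}\end{cases}$$

In both cases $\alpha(x)/\mu_x=\bar x$. Suppose that the whole group of a constraint $e$ is satisfied.

If $e$ is an equality $x=y$, then $(x^\circ,\bar x)=(y^\circ,\bar y)$, so $\alpha(x)=\alpha(y)$. Otherwise, the links give $\alpha(x)=x^\circ$ wherever $e$ is narrow. Hence $e$ contains a tuple that agrees with $\alpha$, except possibly at large variables where $e$ is blind, and there it agrees modulo the monolith. By blindness, $\alpha$ satisfies $e$. The groups are disjoint, so the cost does not increase. ∎

## 5 Lower Bounds

Both reductions start from the following result of Dabrowski et al. It rests on the hardness of maximum likelihood decoding [19].

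**Theorem 12** ([1, Section 5.1]). *Let $G$ be a non-trivial finite Abelian group. For systems of equations of the forms $x+y+z=c$ and $x=c$ over $G$, the minimum cost is W[1]-hard to approximate within every constant.*

Variables may repeat within an equation. We can assume that only the first form occurs. To arrange this, add a variable $o$ with the crisp equation $o+o+o=0$, and replace $x=c$ by $x+o+o=c$. Subtracting the value of $o$ from all variables changes no left-hand side, so we may take $o=0$.

### 5.1 Inapproximability Result for Non-Conjunctive Rings

*Proof of Theorem 1(2).* The homogeneous functions form a group under addition. Therefore

$$J=\{f(1,1): f\text{ is homogeneous and } f(1,0)=f(0,1)=0\}$$

is an additive subgroup of $R$. As $R$ is not conjunctive, $1\notin J$, so the Abelian group $G=R/J$ is non-trivial.

For $u,v\in R$, the function $(a,b)\mapsto au+bv$ is homogeneous. By adding or subtracting it, we see that

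$$(u,v,w)=\big(f(1,0),f(0,1),f(1,1)\big)\text{ for some homogeneous }f\iff w-u-v\in J.\tag{2}$$

Take a system over $G$, and let its variables range over $R$ instead. For each equation $x+y+z=c$, choose a representative $\hat c\in R$ of $c$. Introduce fresh variables $w_{a,b}$ for $a,b\in R$, and write the equations

$$w_{ra,rb}=r\,w_{a,b}\quad(r,a,b\in R),\qquad w_{1,0}=x,\qquad w_{0,1}=y,\qquad w_{1,1}+z=\hat c.$$

Each of them has at most two variables. Fix values for $x,y,z$. By (2), all equations of this gadget except the last can always be satisfied together. The whole gadget can be satisfied exactly when $x+y+z\equiv\hat c\pmod J$. So the two systems have the same minimum cost, and Theorem 12 applies. ∎

### 5.2 Inapproximability Result for Maltsev Languages

In this subsection, an algebra may have arbitrary operations. An operation $g$ is *idempotent* if $g(a,\dots,a)=a$ for all $a$. The next statement is the standard combination of results by Hobby and McKenzie [20, Theorem 9.10], Valeriote [21, Proposition 3.1] and Szendrei [22, Theorem 6.1].

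**Theorem 13.** *Let $A$ be a finite algebra with idempotent operations, and suppose that the variety it generates is not congruence meet-semidistributive. Then there are a subalgebra $B$, a non-trivial finite Abelian group $G$ and a surjection $h:B\to G$ with the following property. For every $m$-ary operation $g$ of $A$, there are endomorphisms $\varphi_1,\dots,\varphi_m$ of $G$ that sum to the identity and satisfy*

$$h(g(b_1,\dots,b_m))=\sum_{i=1}^m\varphi_i(h(b_i))\qquad\text{for all }b_1,\dots,b_m\in B.$$

*Proof of Theorem 2(2).* Replace $\Gamma$ by its core, and let $D$ be the domain. Let $A$ be the algebra on $D$ whose operations are the idempotent polymorphisms of $\Gamma$.

Since $A$ has a Maltsev operation, its variety is congruence permutable, and hence congruence modular. A modular meet-semidistributive lattice is distributive. By Pixley's theorem [23], a congruence permutable and congruence distributive variety has a majority term. As $\Gamma$ has no majority polymorphism, the variety is not congruence meet-semidistributive.

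Take $B,G,h$ from Theorem 13. For every $c\in G$, the relation

$$Q_c=\{(b_1,b_2,b_3)\in B^3: h(b_1)+h(b_2)+h(b_3)=c\}$$

is invariant under all idempotent polymorphisms. Write its tuples as the rows of a matrix. Any two coordinates of $Q_c$ project onto $B^2$, so the three columns are distinct and non-constant.

For $m\ge1$, let $P_m$ be the instance over $\Gamma$ with variable set $D^m$ whose satisfying assignments are the $m$-ary polymorphisms [18]. It has one constraint for each relation of $\Gamma$ and each sequence of $m$ tuples from that relation.

Given a system $S$ over $G$, we construct an instance $S'$. Keep the variables of $S$, and add a crisp copy of $P_1$ on new variables $v_a$, for $a\in D$. For each equation $x+y+z=c$, add a copy of $P_{|Q_c|}$. In this copy, identify each constant tuple $(a,\dots,a)$ with $v_a$, and identify the three columns of $Q_c$ with $x,y,z$. Let $K$ be a constant that bounds the number of constraints in a copy.

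Suppose that $S$ has an assignment of cost at most $k$. Lift its values to $B$ and set $v_a=a$. For a satisfied equation, the lifted values form some row $j$ of $Q_c$, and the projection onto the $j$th coordinate satisfies the whole copy. Complete the other copies arbitrarily. This shows $\operatorname{mincost}(S')\le Kk$.

Conversely, take an assignment to $S'$ of cost $\ell$ that satisfies the crisp constraints. Its values on the variables $v_a$ define an automorphism of $\Gamma$. Composing with the inverse preserves the cost, so we may assume $v_a=a$. A fully satisfied copy now describes an idempotent polymorphism, and therefore the values of its variables $x,y,z$ form a tuple of $Q_c$. Map each value in $B$ to $G$ by $h$, and map all other values to $0$. The resulting assignment violates at most $\ell$ equations of $S$.

Thus the gap problem over $G$ with factor $\gamma K$ reduces to the gap problem for MinCSP($\Gamma$) with factor $\gamma$ and parameter $Kk$. Theorem 12 completes the proof. ∎

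## 6 Separating Examples

### 6.1 Conjunctive but not Bergen

The following local rings are covered by Theorem 1(1), although they are neither Bergen nor direct sums of smaller rings.

**Proposition 14.** *Let $p$ be prime, $m\ge2$ and $1\le e<d/2$. The ring*

$$T=\{(a_1,\dots,a_m)\in\mathbb Z_{p^d}^{\,m}: a_1\equiv\dots\equiv a_m \pmod{p^e}\}$$

*is local and conjunctive, but it is neither lineal nor Bergen.*

*Proof.* For $a\in\mathbb Z_{p^d}$, let $v(a)$ be the largest $i\le d$ such that $p^i$ divides $a$. Put $f(a,b)=a$ if $v(a-b)>v(a)$, and $f(a,b)=0$ otherwise. If $ra=0$, then $f(ra,rb)=0=rf(a,b)$. If $ra\ne0$, then multiplication by $r$ does not change whether the defining inequality holds. So $f$ is homogeneous, and it is a conjunction.

The residue of $f(a,b)$ modulo $p^e$ depends only on the residues of $a$ and $b$. Indeed, it is zero if $v(a)\ge e$, and otherwise those residues decide the inequality. Applying $f$ coordinatewise therefore gives a conjunction on $T$.

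The non-units of $T$ are the tuples with $p\mid a_1$. They form an ideal, so $T$ is local. The elements $g=(p^e,0,\dots,0)$ and $h=(0,p^e,0,\dots,0)$ satisfy $gh=0$, $g^2\ne0$ and $h^2\ne0$. Their annihilators are incomparable, so $T$ is not lineal. Bergen rings are lineal [1], so $T$ is not Bergen. ∎

### 6.2 Helly but not Conjunctive

Let $\mathbb F$ be any finite field. A quotient of a polynomial ring over $\mathbb F$ by a monomial ideal is *Z-hole-free* [1] if the set of exponents of the monomials in the ideal contains every integer point of its convex hull.

**Proposition 15.** *The local ring $R_1=\mathbb F[\mathsf x,\mathsf y]/(\mathsf x^6,\mathsf x^4\mathsf y,\mathsf x^2\mathsf y^2,\mathsf x\mathsf y^4,\mathsf y^6)$ is Z-hole-free and Helly, but it is not conjunctive.*

*Proof.* The ideal contains $\mathsf x^i\mathsf y^j$ exactly when $2i+j\ge6$ and $i+2j\ge6$. Thus $R_1$ is Z-hole-free.

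For a polynomial $g\neq0$, let $v_1(g)$ and $v_2(g)$ be the least values of $2i+j$ and of $i+2j$ over its monomials. Both functions are additive on products. So $gh=0$ in $R_1$ if and only if $v_\ell(h)\ge6-v_\ell(g)$ for $\ell=1,2$. Consequently every $\operatorname{Ann}(g)$ is spanned by monomials. A coset of such an ideal is described by prescribing some of the coefficients. Pairwise compatible prescriptions are jointly compatible, so $R_1$ is Helly.

Put $K=\operatorname{Ann}(\mathsf x^2)+\operatorname{Ann}(\mathsf y^2)$. This ideal is spanned by the monomials of its two summands. It contains $\mathsf x^2$ and $\mathsf y^2$. It does not contain $\mathsf{xy}$, because $\mathsf x^3\mathsf y\neq0$ and $\mathsf x\mathsf y^3\ne0$.

Suppose that $f$ is a conjunction. By homogeneity, $f$ preserves congruence modulo every $\operatorname{Ann}(r)$. Changing the arguments in two steps shows that it also preserves congruence modulo $K$. For $w=f(\mathsf x,\mathsf y)$ we obtain, modulo $K$,

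$$\begin{aligned}
\mathsf xw&=f(\mathsf x^2,\mathsf{xy})\equiv f(0,\mathsf{xy})=0,\\
\mathsf yw&=f(\mathsf{xy},\mathsf y^2)\equiv f(\mathsf{xy},0)=0,\\
(\mathsf x+\mathsf y)w&=f(\mathsf x^2+\mathsf{xy},\ \mathsf{xy}+\mathsf y^2)\equiv f(\mathsf{xy},\mathsf{xy})=\mathsf{xy}.
\end{aligned}$$

Hence $\mathsf{xy}\in K$, a contradiction. ∎

### 6.3 Lineal but not Conjunctive

Let $R_2$ be the quotient of $\mathbb F[\mathsf s,\mathsf t,\mathsf u,\mathsf x,\mathsf y,\mathsf z]$ by all monomials of degree three and the four quadratic forms

$$\mathsf{sx}-\mathsf{tu},\qquad \mathsf{ty}-\mathsf{su},\qquad(\mathsf s-\mathsf t)\mathsf z-\mathsf{su},\qquad\mathsf u^2.$$

**Proposition 16.** *The ring $R_2$ is lineal but not conjunctive. In particular, it is not Bergen.*

*Proof.* Let $P$ be the linear span of the four forms. We first show that an element of $P$ that is a product of two linear forms must be a multiple of $\mathsf u^2$. The combination with coefficients $c_1,\dots,c_4$ equals $\mathsf sA+\mathsf tB+c_4\mathsf u^2$, where

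$$A=c_1\mathsf x+c_3\mathsf z-(c_2+c_3)\mathsf u,\qquad B=c_2\mathsf y-c_3\mathsf z-c_1\mathsf u.$$

If $(c_1,c_2,c_3)\ne0$, then $A$ and $B$ are linearly independent:

- If $c_1\ne0$, then $B\ne0$ and only $A$ contains $\mathsf x$.
- If $c_1=0\ne c_2$, then $A\ne0$ and only $B$ contains $\mathsf y$.
- If $c_1=c_2=0$, then $A=c_3(\mathsf z-\mathsf u)$ and $B=-c_3\mathsf z$.

In these cases the combination has degree one in $(\mathsf s,\mathsf t)$. If it factored, one factor would be free of $\mathsf s$ and $\mathsf t$, and both $A$ and $B$ would be scalar multiples of that factor. This contradicts independence, so the assertion holds.

Let $M$ be the maximal ideal of $R_2$, and put $N=\mathbb F\mathsf u+M^2$. The product of two elements of $M$ is the product of their linear parts. By the assertion, the annihilator of a nonzero element $g$ is

$$\operatorname{Ann}(g)=\begin{cases}\{0\}&\text{if }g\notin M,\\ M^2&\text{if }g\in M\setminus N,\\ N&\text{if }g\in N\setminus M^2,\\ M&\text{if }g\in M^2.\end{cases}$$

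These ideals form a chain, so $R_2$ is lineal. The assertion also shows that $\mathsf{su}$ and $\mathsf{tu}$ are linearly independent in $R_2$.

Suppose that $f$ is a conjunction. Since $\mathsf u^2=0$, we have

$$\mathsf uf(\mathsf u,\mathsf x)=f(0,\mathsf{ux})=0,\qquad \mathsf uf(\mathsf y,\mathsf u)=f(\mathsf{uy},0)=0,\qquad \mathsf uf(\mathsf z,\mathsf z-\mathsf u)=f(\mathsf{uz},\mathsf{uz})=\mathsf{uz}.$$

Thus $f(\mathsf u,\mathsf x)\in N$, $f(\mathsf y,\mathsf u)\in N$ and $f(\mathsf z,\mathsf z-\mathsf u)\in\mathsf z+N$. The defining relations give three ways to write the same pair:

$$(\mathsf{su},\mathsf{tu})=\mathsf s\cdot(\mathsf u,\mathsf x)=\mathsf t\cdot(\mathsf y,\mathsf u)=(\mathsf s-\mathsf t)\cdot(\mathsf z,\mathsf z-\mathsf u).$$

By homogeneity, $f(\mathsf{su},\mathsf{tu})$ lies in each of the sets

$$\mathbb F\,\mathsf{su},\qquad\mathbb F\,\mathsf{tu},\qquad\mathsf{su}+\mathbb F\,(\mathsf{su}-\mathsf{tu}).$$

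The first two sets meet only in $0$, and the third does not contain $0$. So no conjunction exists. By Proposition 5, $R_2$ is not Bergen. ∎

## 7 Discussion

Together with the hardness result of [1] for $r\ge3$, Theorem 1 settles the constant-factor FPT-approximability of Min-$r$-Lin($R$) for every $r\geq 2$ and every finite ring, assuming FPT $\ne$ W[1]. Proposition 16 shows that even a totally ordered family of annihilators does not guarantee approximability.

We have not tried to optimize the approximation factor. Ours is $2^{O(q^2\log q)}$ for domains of size $q$, far from the optimal factor known for $\mathbb Z_m$ [4]. We leave open the best factor for a general conjunctive ring, and in particular the question of which rings admit an exact FPT algorithm.

The Maltsev operation enters our algorithm only through Lemma 10, and the majority operation only through Lemma 3. Beyond Maltsev languages, near-unanimity polymorphisms are central to polynomial-time constant-factor approximation [9]. Does every finite language with a near-unanimity polymorphism admit a constant-factor FPT-approximation?
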